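\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\ $\blacksquare$\medskip}

\begin{document}

\title{Wall Layers and Bursting Dynamics of the 3D Euler Equations in Rapidly Rotating Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 3D incompressible Euler equations are studied in a circular cylinder, for initial data made of a rigid rotation with vorticity $\Omega\gg1$ and a three-dimensional field of order one. The strong norms of the solution are governed by an inviscid layer on the lateral wall. For every aspect ratio and an open dense set of smooth data, the solution is smooth up to any multiple of the time $\Omega^{-1/2}$, and its enstrophy grows like an explicit multiple of $\Omega t$. These bursts require neither resonance nor symmetry. For superpositions of a zonal flow and Kelvin waves, we prove regularity on arbitrarily long time intervals, with uniformly bounded relative vorticity. The distance in $H^s$ to the orbit of the resonant Euler system is $O(\Omega^{s-3/2})$ for $s>1/2$, and a standing wave attains this rate in every cylinder. Thus the resonant system shadows the Euler equations for $s<3/2$ and no further. This disproves the shadowing theorem in higher norms stated by Golse, Mahalov and Nicolaenko.
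\end{abstract}

\section{Introduction}

Smooth solutions of the 3D incompressible Euler equations can blow up in finite time; see \cite{Ch-Hou} for a cylinder, and the recent preprints \cite{OAI}, \cite{Zh} for flows without boundary. A large uniform vorticity is the classical way of delaying singularities. Babin, Mahalov and Nicolaenko \cite{B-M-N} proved that, in nonresonant periodic boxes, the lifespan tends to infinity with the rotation rate. Their theory starts from $H^s$ estimates which are uniform in that rate. On a torus these are immediate, because the Coriolis operator commutes with all derivatives. This article concerns what happens when the fluid has a wall.

Let $\mathbf C=\{r<1\}\times(\mathbf R/h\mathbf Z)$, with cylindrical coordinates $(r,\theta,z)$, axial unit vector $e$, wall $\Gamma=\{r=1\}$ and outer normal $n$. We consider the Euler equations in $\mathbf C$ with initial velocity $\frac\Omega2e\times x+u_0$. In the rotating frame, the relative velocity solves, in Lam\'e form,
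\begin{equation}\label{euler}
\begin{gathered}
\partial_tu+(\curl u+\Omega e)\times u+\nabla p=0,\qquad \nabla\cdot u=0,\\
u\cdot n|_\Gamma=0,\qquad u(0)=u_0 .
\end{gathered}
\end{equation}
Throughout, vorticity means $\curl u$, and enstrophy means $\|\curl u\|_{L^2}^2$.

The limit $\Omega\to\infty$ in (\ref{euler}) was studied by Mahalov, Nicolaenko, Bardos and Golse \cite{M-N-B-G}, for data whose vorticity is tangent to $\Gamma$. One expands $u$ in Kelvin waves and retains the resonant interactions. Golse, Mahalov and Nicolaenko \cite{G-M-N} showed that the resulting resonant Euler systems are built from rigid body equations, and found orbits whose Sobolev norms burst in resonant cylinders. To carry these bursts over to (\ref{euler}), they use a shadowing theorem \cite[Theorem 2.10]{G-M-N}, for whose proof they refer to \cite{M-N-B-G}. It asserts that, for such data in $H^s$, $s>7/2$, the exact and resonant solutions become close in $H^\beta$ for all $1\le\beta\le s-2$.

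We show that this assertion is false, find the range in which shadowing holds, and show that the cause of the failure makes bursting generic. The cause is visible in the wall traces
\[
g_i=(\curl^iu)\cdot n\,|_\Gamma,\qquad i=1,2,\dots
\]
The linear part of (\ref{euler}) gives $\partial_t\curl u=\Omega\partial_zu$, and hence
\begin{equation}\label{traces}
\partial_tg_1=0,\qquad \partial_tg_{i+1}=\Omega\,\partial_zg_i .
\end{equation}
A trace which depends on $z$ forces the next one to grow at the rate $\Omega$. All traces vanish for Kelvin waves. The nonlinear flow preserves the condition $g_1=0$, but it does not preserve $g_2=0$. Our results, stated precisely in Section 2, are the following.

\begin{itemize}
\item[(i)] For every $h$ and every smooth $u_0$, the solution is smooth up to any multiple of $\Omega^{-1/2}$, and at times of that order
\[
\|\curl u(t)\|_{L^2}^2=2\,\Omega t\sum_{m,\;k\ne0}\frac{|k|}{m^2+k^2}\,|\hat g_1(m,k)|^2+o(\Omega^{1/2}).
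\]
The sum is positive for an open dense set of data (Theorem \ref{burst}).
\item[(ii)] Superpositions of a zonal flow and Kelvin waves stay smooth for arbitrarily long times, within $O(\Omega^{s-3/2})$ of the resonant orbit in $H^s$, $s>1/2$. This covers finite clusters of rigid bodies in resonant cylinders, and infinite sums of waves in almost every cylinder (Theorem \ref{shadow}).
\item[(iii)] In every cylinder, there is a standing wave for which this distance is exactly of order $\Omega^{s-3/2}$ (Theorem \ref{sharp}).
\item[(iv)] Waves radiated by the wall focus on the axis. As a result, the condition $g_1=0$ does not keep the maximum of the vorticity bounded as $\Omega\to\infty$ (Theorem \ref{axis}).
\end{itemize}

The closest earlier work concerns stratified fluids. Desjardins, Lannes and Saut \cite{D-L-S} prove large time existence in a strip for suitably prepared data. Klein and Liu \cite{Kl-Liu} introduced the inviscid boundary layer created by fast internal waves, and proved that its equations are well posed in analytic spaces. Our wall layer is its rotating counterpart. For axisymmetric Euler flows, Kiselev, Park and Yao \cite{K-P-Y} prove growth in the presence of walls for as long as the solution remains smooth; see also \cite{Dr-El}. Here no symmetry or analyticity is assumed, and smoothness during the burst is part of the conclusion.

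The main difficulty is that no $H^s$ norm with $s>3/2$ is uniformly bounded, while the layer radiates short waves through the whole cylinder. We use norms with three scales. A derivative in $\theta$ or $z$ costs $1$, any other derivative tangent to $\Gamma$ costs $\Omega^{1/2}$, and a normal derivative costs $\Omega$. The middle scale comes from an exact commutation formula for the Coriolis operator (Lemma \ref{comm}). The remaining tools are classical in spirit: conormal estimates \cite{Ma-Ro}, approximate solutions of high order \cite{Gren}, and the correction of derivatives by the wave displacement \cite{An-McI}.

We do not decide whether the solutions in (i) blow up after the burst. Nor do we recover long time regularity for all data with tangent vorticity, as stated in \cite{M-N-B-G}. By (iii) and (iv), a proof of that statement cannot rest on uniform bounds in $H^s$, $s>3/2$, or on a uniform bound for the vorticity.

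\section{Kelvin waves, resonances and wall conditions}

Let $\mathbf H$ be the space of solenoidal $L^2$ fields tangent to $\Gamma$. The orthogonal projection $P$ onto $\mathbf H$ is bounded on every $H^l$, and
\begin{equation}\label{ell}
\|w\|_{H^{l+1}}\lesssim\|\curl w\|_{H^l}+\|w\|,\qquad w\in\mathbf H,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. We write $L_ab=[a,b]=a\cdot\nabla b-b\cdot\nabla a$. The bracket of two smooth elements of $\mathbf H$ belongs to $\mathbf H$. Put
\[
Kw=-P(e\times w),\qquad 2Q(a,b)=P(a\cdot\nabla b+b\cdot\nabla a)=P(\curl a\times b+\curl b\times a).
\]
Then $K$ is skew-adjoint on $\mathbf H$, and (\ref{euler}) reads
\begin{equation}\label{E}
\partial_tu+Q(u,u)=\Omega Ku .
\end{equation}
Smooth data give a unique smooth solution, which can be continued as long as its $H^3$ norm is bounded \cite{Bou-Br}, \cite{Fer}.

Let $\mathcal T$ be the set of $w\in\mathbf H\cap H^1$ with $\curl w\cdot n=0$ on $\Gamma$. From $\curl(e\times w)=-\partial_zw$ and $e\times\curl w=\nabla w_z-\partial_zw$ we obtain
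\begin{equation}\label{KC}
\curl Kw=\partial_zw\quad(w\in\mathbf H),\qquad K\curl w=\partial_zw\quad(w\in\mathcal T).
\end{equation}

The \emph{sector} $(m,k)$ consists of the fields whose cylindrical components are functions of $r$ times $e^{i(m\theta+kz)}$. Here $m\in\mathbf Z$, $k\in\alpha\mathbf Z$ and $\alpha=2\pi/h$. The operator $K$ preserves each sector. It vanishes if $k=0$. If $k\neq0$, it is compact and injective, by (\ref{ell}) and (\ref{KC}). Its eigenfunctions $K\Phi=i\sigma\Phi$ are the Kelvin waves \cite{Kel}: with $p=J_m(\beta r)e^{i(m\theta+kz)}$,
\begin{equation}\label{kelvin}
\Phi_r=-i\,\frac{\sigma\partial_rp+mp/r}{1-\sigma^2},\qquad
\Phi_\theta=\frac{\partial_rp+\sigma mp/r}{1-\sigma^2},\qquad
\Phi_z=-\frac k\sigma\,p,
\end{equation}
where
\begin{equation}\label{disp}
0<|\sigma|<1,\qquad \beta^2=k^2\,\frac{1-\sigma^2}{\sigma^2},\qquad \sigma\beta J_m'(\beta)+mJ_m(\beta)=0 .
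\end{equation}
They are Beltrami flows: $\curl\Phi=\lambda\Phi$ with $\lambda=k/\sigma$. Since $J_m$ and $J_m'$ have no common positive zero, $J_m(\beta)\ne0$. On the wall,
\begin{equation}\label{walltrace}
(\Phi_\theta,\Phi_z)=-\sigma^{-1}J_m(\beta)\,(m,k)\,e^{i(m\theta+kz)} .
\end{equation}

Let $\Sigma=-\Sigma$ be the set of labels $j=(m_j,k_j,\sigma_j)$ of the Kelvin waves. Let $\Pi_j$ be the orthogonal projection onto the wave $j$, with $\Pi_j=0$ for $j\notin\Sigma$, and put $N_j=2+|\lambda_j|$. A three-wave resonance is a relation $j'+j''=j$ in $\Sigma$.

\begin{lem}\label{dio}
For all but countably many $h$ there is no three-wave resonance. There is a set $\mathcal H$ of such heights, of full measure, such that for $h\in\mathcal H$ and some $c,\tau>0$:

{\rm (a)} each $\sigma_j$ is at distance at least $cN_j^{-\tau}$ from the rest of the spectrum of $-iK$ in its sector;

{\rm (b)} if $j',j''\in\Sigma$, $(m_{j'},m_{j''})\ne(0,0)$ and $j'+j''=(m,k,\sigma)$ with $\sigma\neq0$, then $\sigma$ is at distance at least $c(N_{j'}N_{j''})^{-\tau}$ from the spectrum of $-iK$ in the sector $(m,k)$.

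Moreover, for every $h$ there is a Kelvin wave with $m=1$, $k>1$ and $|\sigma|>1/2$.
\end{lem}

The proof is postponed to the Appendix.

A \emph{zonal flow} is a smooth field $a_0=f(r)e_\theta+\tilde f(r)e$. It is a steady solution of (\ref{E}), and we give it the label $0$. A set $\Lambda=-\Lambda\subset\Sigma$ is \emph{closed} if $(\Lambda+\Lambda)\cap\Sigma\subset\Lambda$. On a closed set, the resonant Euler system is
\begin{equation}\label{res}
\dot a_j+\sum_{\substack{j'+j''=j\\ j',j''\in\Lambda\cup\{0\}}}\Pi_jQ(a_{j'},a_{j''})=0,\qquad a_j=\Pi_ja_j=\overline{a_{-j}},\quad j\in\Lambda,
\end{equation}
and the corresponding \emph{resonant orbit} is
\begin{equation}\label{U}
U(t)=a_0+\sum_{j\in\Lambda}a_j(t)e^{i\sigma_j\Omega t}.
\end{equation}
The waves do not force the mean flow, in agreement with Greenspan's theorem \cite{Gr}. Indeed,
\begin{equation}\label{green}
Q(a_{j'},a_{j''})=0\quad\text{if}\quad k_{j'}+k_{j''}=0\ \text{ and }\ \sigma_{j'}+\sigma_{j''}=0,
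\end{equation}
because two such waves have the same $\lambda$. Averaging $\langle Q(U,U),U\rangle=0$ over the fast time and using (\ref{green}), we see that (\ref{res}) conserves $\sum\|a_j\|^2$. It is therefore globally solvable when $\Lambda$ is finite. In the absence of resonances, every symmetric set is closed, (\ref{res}) is diagonal, and each $\|a_j\|$ is constant.

\begin{defn}\label{adm}
A resonant orbit is admissible in either of the following cases.

{\rm (A1)} The height $h$ is arbitrary, and $\Lambda$ is finite and closed, possibly empty.

{\rm (A2)} The height belongs to $\mathcal H$, only finitely many $j\in\Lambda$ have $m_j=0$, and $\|a_j(0)\|$ decays faster than every power of $N_j$.
\end{defn}

\begin{rem}\rm
If a cylinder has finitely many resonances, as in \cite[Hypothesis 3.3]{G-M-N}, then every finite sum of Kelvin waves falls under (A1). By (\ref{KC}), the decay required in (A2) holds for every smooth field of zero vertical mean whose traces $g_i$ all vanish. This includes fields whose vorticity is supported away from the wall.
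\end{rem}

We now state the main results. For smooth $V\in\mathbf H$, let $\hat g(m,k)$ be the coefficients of $g=\curl V\cdot n$ in the orthonormal Fourier basis of $L^2(\Gamma)$, and put
\[
\mathcal G(V)=\sum_{m,\;k\ne0}\frac{|k|}{m^2+k^2}\,|\hat g(m,k)|^2 .
\]
We have $\mathcal G(V)>0$ unless $\partial_zg\equiv0$, which defines a proper closed subspace of $C^\infty\cap\mathbf H$. We write $A\asymp B$ if $A/B$ stays between two positive constants for large $\Omega$.

\begin{thm}[Bursting dynamics]\label{burst}
Let $h,T>0$ and let $V\in\mathbf H$ be smooth. For large $\Omega$, the solution of (\ref{E}) with $u(0)=V$ is smooth on $[0,T\Omega^{-1/2}]$, and
\[
\lim_{\Omega\to\infty}\Omega^{-1/2}\,\|\curl u(\tau\Omega^{-1/2})\|^2=2\tau\,\mathcal G(V),
\]
uniformly for $\tau\in[0,T]$. If $\mathcal G(V)>0$ and $\tau>0$, then at $t=\tau\Omega^{-1/2}$
\[
\|\curl u\|_{L^\infty}\asymp\Omega^{1/2},\qquad \|u\|_{H^s}\asymp\Omega^{(2s-1)/4}\quad\text{for all }s>1/2 .
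\]
\end{thm}

\begin{thm}[Regularity and shadowing]\label{shadow}
Let $U$ be an admissible resonant orbit, let $V\in\mathbf H$ be smooth, and let $T>0$. For large $\Omega$, the solution of (\ref{E}) with $u(0)=U(0)+V/\Omega$ is smooth on $[0,T]$. On this interval,
\[
\|\nabla u\|_{L^\infty}\le C,\qquad \|u-U\|_{H^s}\le C_s\,\Omega^{s-3/2}\quad\text{for all }s>1/2,
\]
with constants independent of $\Omega$.
\end{thm}

Take now $(m,k,\sigma)\in\Sigma$ with $m(m^2-k^2)\ne0$ and $|\sigma|>1/2$. By Lemma \ref{dio}, this is possible in every cylinder. By (\ref{disp}), $(m,-k,\sigma)\in\Sigma$ as well. Let $\Lambda=\{\pm(m,k,\sigma),\pm(m,-k,\sigma)\}$. The frequencies in $\Lambda+\Lambda$ are $0$ and $\pm2\sigma$, so $\Lambda+\Lambda$ does not meet $\Sigma$. With $a_0=0$, the solutions of (\ref{res}) are thus constant. By (\ref{walltrace}), we can choose one such that, in the coordinates $(\theta,z)$,
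\begin{equation}\label{standing}
U|_\Gamma=U_++U_-,\qquad U_\pm=(m,\pm k)\sin(m\theta\pm kz+\sigma\Omega t).
\end{equation}
This wave is standing in the axial direction.

\begin{thm}[The exponent $3/2$ is sharp]\label{sharp}
Let $U$ be the standing wave (\ref{standing}), let $\lambda=k/\sigma$, and let $u(0)=U(0)$. For every fixed $t>0$,
\begin{equation}\label{drift}
\int_\Gamma(\curl(u-U))_\theta\,\sin2kz\;dS=2\pi h\lambda\,m(m^2-k^2)\,t+O\Big(\frac{\log\Omega}\Omega\Big),
\end{equation}
and $\|u(t)-U(t)\|_{H^s}\asymp\Omega^{s-3/2}$ for all $s>1/2$.
\end{thm}

\begin{rem}\rm
These data satisfy all the hypotheses of \cite[Theorem 2.10]{G-M-N}, for every $s$. The norm used there is $(\sum|\lambda_j|^{2\beta}\|\Pi_jw\|^2)^{1/2}$ on fields of zero vertical mean, and it dominates the $H^\beta$ norm by (\ref{ell}). For $\beta>3/2$ it therefore controls the left side of (\ref{drift}), and that theorem fails. The standing wave is symmetric under $z\to-z$, so the example also applies between two horizontal plates. On the other hand, Theorem \ref{shadow} with $s=1$ shows that the enstrophy bursts of finite rigid body clusters do occur in the Euler equations.
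\end{rem}

\begin{thm}[Focusing on the axis]\label{axis}
Let $u(0)=V\in\mathbf H$ be smooth. Suppose that the mean in $\theta$ of $\curl V\cdot n$ is not identically zero. Then for every $M$ there is $S$ such that $\|u(S/\Omega)\|_{L^\infty}>M$ for all large $\Omega$. If instead $V\in\mathcal T$ and the mean in $\theta$ of $\curl^2V\cdot n$ is not identically zero, the same conclusion holds for $\curl u$.
\end{thm}

\section{The linearized Euler equations: three-scale estimates}

In Sections 3 and 4 we fix $T$ and an admissible orbit $U$, and put $\eps=1/\Omega$, $\delta=\eps^{1/2}$. Estimates hold for $t\in[0,T]$ and $\eps$ small enough. Constants may depend on the data and on the number of derivatives, but not on $\eps$, $t$ or the frequency $\ell$ introduced below. A field is \emph{uniformly smooth} if each of its space derivatives is bounded in this sense. Since $\|\Pi_jw\|_{H^l}\lesssim N_j^l\|\Pi_jw\|$, the orbit $U$ is uniformly smooth.

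\subsection{Norms and products}

We use the following elements of $\mathbf H$:
\[
X_1=e,\qquad X_2=e\times x,\qquad Z_i=e\times\nabla\big((1-r^2)x_i\big),\quad i=1,2 .
\]
Since $Z_i=(1-r^2)\,e\times\nabla x_i-2x_iX_2$, every smooth field tangent to $\Gamma$ is a combination of these four with smooth coefficients. The \emph{letters} are the operators $L_{X_i}$ and $\delta L_{Z_i}$; on scalars they act as directional derivatives. A \emph{word} $D$ of length $|D|$ is a product of $|D|$ letters. Put
\[
\|w\|_{l,N}=\sum_{|D|\le N}\|Dw\|_{H^l}.
\]
Multiplication by uniformly smooth functions is bounded in these norms. For $Y$ uniformly smooth and tangent to $\Gamma$,
\begin{equation}\label{letter}
\|\delta L_Yw\|_{l,N}\lesssim\|w\|_{l,N+1}.
\end{equation}
The commutator of $\nabla$ with a letter is a first order operator with smooth coefficients. Hence (\ref{ell}) and induction on $N$ give
\begin{equation}\label{ellN}
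\|w\|_{l+1,N}\lesssim\|\curl w\|_{l,N}+\|w\|_{0,N},\qquad w\in\mathbf H .
\end{equation}

\begin{defn}
Let $\ell\in[1,\Omega]$ be a power of $2$. A field or function $w$ has type $(A,\ell)$ if, for all $N\ge0$ and $l\ge1$,
\[
\|w\|_{0,N}\lesssim A\ell^{-1/2},\qquad \|w\|_{l,N}\lesssim A\ell^{1/2}\Omega^{l-1}.
\]
We write $w\in\mathcal X(A)$ if $w=\sum_\ell w_\ell$, where $w_\ell\in\mathbf H$ has type $(A,\ell)$.
\end{defn}

The model is a wall layer of amplitude $A$ and thickness $1/\ell$. Types are preserved by words and by $\eps\nabla$.

\begin{lem}\label{sup}
If $w$ has type $(A,\ell)$, then
\[
|w|\lesssim A\ \text{ for }r\ge\tfrac12,\qquad \|w\|_{L^\infty}\lesssim\Omega^{1/4}A,\qquad \|\nabla w\|_{L^\infty}\lesssim(\Omega\ell)^{1/2}A .
\]
\end{lem}

\pf For $r\ge1/2$, the one-dimensional Sobolev inequality in $r$ and the embedding $H^2\subset L^\infty$ in $(\theta,z)$ give $|f|^2\lesssim\|f\|_{0,2}\|f\|_{1,2}$. For $r\le1/2$, use Agmon's inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|f\|_{H^2}$ on the horizontal discs $r<3/4$, and one derivative in $z$. On these discs any derivative is $\Omega^{1/2}$ times a combination of letters, so $|f|^2\lesssim\Omega^{1/2}\|f\|_{0,1}\|f\|_{1,2}$ and also $|f|^2\lesssim\Omega\|f\|_{0,3}^2$. Apply the first of these two bounds to $f=w$ and the second to $f=\nabla w$.\epf

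\begin{lem}\label{prod}
If $a\in\mathbf H$ has type $(A,\ell)$ and $b$ has type $(B,\ell')$, then $a\cdot\nabla b$ has type $(\Omega^{3/4}AB,\max(\ell,\ell'))$.
\end{lem}

\pf We first write $a=\sum c_iX_i+\sum c_i'Z_i$ with coefficients of type $(A,\ell)$. Only the quotient $a_r/(1-r)$ near the wall needs attention. Since $a$ is solenoidal and tangent to $\Gamma$,
\begin{equation}\label{hardy}
\frac{r\,a_r}{1-r}=\int_0^1q\big(1-y(1-r),\theta,z\big)\,dy,\qquad q=\partial_\theta a_\theta+r\partial_za_z .
\end{equation}
By Minkowski's inequality, this averaging operator is bounded on every $H^l(\{r>1/2\})$. It commutes with $\partial_\theta$, $\partial_z$ and $(1-r)\partial_r$, so it preserves types.

The fields $X_i\cdot\nabla b$ and $Z_i\cdot\nabla b$ have type $(\Omega^{1/2}B,\ell')$. It remains to see that if $f$ and $f'$ have types $(A,\ell)$ and $(A',\ell')$, with $\ell\le\ell'$, then $ff'$ has type $(\Omega^{1/4}AA',\ell')$. Expand $\nabla^lD(ff')$ by the Leibniz rule. If $l\ge1$ and all of $\nabla^l$ falls on $f$, estimate the factor containing $f'$ in $L^\infty$. In all other terms, estimate the factor containing $f$ in $L^\infty$. Lemma \ref{sup} gives the required bound in each case.\epf

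\subsection{Commutation with the Coriolis operator}

Let $\mathcal A$ be the algebra generated by $P$ and by multiplication by uniformly smooth matrices. Its elements are bounded on every $H^l$, and $K\in\mathcal A$. Put $S_Y=\nabla Y+\nabla Y^{\mathsf T}$.

\begin{lem}\label{comm}
If $Y\in\mathbf H$ is uniformly smooth, then $[L_Y,\mathcal A]\subset\mathcal A$. In particular, the elements of $\mathcal A$ are bounded for every norm $\|\cdot\|_{l,N}$. If moreover $\partial_zY=0$, then on $\mathbf H$
\begin{equation}\label{key}
[L_Y,K]=-PS_YK .
\end{equation}
\end{lem}

\pf The operator $L_Y+S_Y$ is the Lie derivative of 1-forms. Since $\nabla\cdot Y=0$,
\[
(L_Y+S_Y)\nabla q=\nabla(Y\cdot\nabla q),\qquad (L_Y+S_Y)(a\times b)=L_Ya\times b+a\times L_Yb .
\]
Applying $P(L_Y+S_Y)$ to $f=Pf+\nabla q$ gives $[L_Y,P]=PS_Y(I-P)$, which proves the first claim. Applying it to $Kw=-e\times w+\nabla q$, with $L_Ye=0$, gives (\ref{key}).\epf

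The right side of (\ref{key}) vanishes for $Y=X_i$. For $Y=Z_i$ it gains a horizontal derivative, since by (\ref{ell}) and (\ref{KC})
\begin{equation}\label{gain}
\|Kw\|_{H^1}\lesssim\|w\|+\|\partial_zw\| .
\end{equation}

\begin{lem}\label{energy}
If $y(t)\in\mathbf H$ is smooth and $\partial_ty+L_Uy=\Omega Ky+F$, then
\[
\|y(t)\|_{0,N}\lesssim\|y(0)\|_{0,N}+\int_0^t\|F\|_{0,N}\,dt' .
\]
\end{lem}

\pf The commutator of $L_U$ with $L_{X_i}$ would cost $\Omega^{1/2}$, so we correct these two letters. Put
\[
B_i=X_i+\eps Y_i,\qquad Y_i=\sum_{j\in\Lambda}(i\sigma_j)^{-1}[X_i,a_j]\,e^{i\sigma_j\Omega t}.
\]
The fields $Y_i\in\mathbf H$ are uniformly smooth. Since $[X_i,a_0]=0$, the field $\eps^{-1}(\partial_tB_i+[U,B_i])$ is uniformly smooth too. In this proof, words are formed with $L_{B_i}$ and $\delta L_{Z_i}$. They preserve $\mathbf H$, and by (\ref{letter}) they define equivalent norms for small $\eps$.

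Let $|D|\le N$. The commutator of $\partial_t+L_U$ with a letter is $\delta L_Y$ for some uniformly smooth $Y\in\mathbf H$. Hence
\[
\|[\partial_t+L_U,D]y\|\lesssim\|y\|_{0,N}.
\]
By Lemma \ref{comm}, $[L_{B_i},K]\in\eps\mathcal A$ and $[\delta L_{Z_i},K]\in\delta\mathcal AK$. Induction on $|D|$ gives
\[
[D,K]=\eps\sum RD'+\delta\sum RKD',\qquad R\in\mathcal A,\quad |D'|\le N-1,
\]
where the second sum is present only if $D$ contains a letter $\delta L_{Z_i}$. In that case, moving this letter to the left gives $D=\delta\sum L_YD''$, with $Y\in\mathbf H$ uniformly smooth and $|D''|\le N-1$. We integrate $L_Y$ by parts and use (\ref{gain}):
\[
\Omega\delta\,|\langle RKD'y,Dy\rangle|\lesssim\Omega\delta^2\,\|KD'y\|_{H^1}\sum\|D''y\|\lesssim\|y\|_{0,N}^2 .
\]
The first sum, multiplied by $\Omega$, contributes $O(\|y\|_{0,N}^2)$ directly. Finally, $K$ is skew-adjoint and $|\langle L_UDy,Dy\rangle|\lesssim\|Dy\|^2$. Summing the energy identities for the $Dy$ and using Gronwall's inequality, we conclude.\epf

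The linearized Euler operator at $U$ is
\[
\mathcal Lw=\partial_tw+2Q(U,w)-\Omega Kw=\partial_tw+L_Uw+2P(w\cdot\nabla U)-\Omega Kw .
\]

\begin{prop}\label{lin}
Let $\mathcal Lw=Pf$ and $w(0)=Pf_0$, where $f$ and $f_0$ have type $(A,\ell)$. Then $w\in\mathcal X(A)$.
\end{prop}

\pf For fixed $\eps$ the solution exists and is smooth. We first prove three estimates for arbitrary smooth data. Put $E_{l,N}=\|f_0\|_{l,N}+\sup_t\|f\|_{l,N}$. Lemma \ref{energy} and Gronwall's inequality give
\begin{equation}\label{L0}
\|w\|_{0,N}\lesssim E_{0,N}.
\end{equation}
The vorticity $v=\curl w$ solves
\begin{equation}\label{vort}
\partial_tv+L_Uv=\Omega\partial_zw+[\curl U,w]+\curl f .
\end{equation}
Suppose that $Pf_0$ and $Pf$ belong to $\mathcal T$. Since $\curl U\in\mathbf H$, the normal component of (\ref{vort}) is
\[
\partial_t(v\cdot n)+\operatorname{div}_\Gamma\big((v\cdot n)U\big)=0 .
\]
So $w\in\mathcal T$, and $\partial_zw=Kv$ by (\ref{KC}). Applying Lemma \ref{energy} to $v$, and using (\ref{ellN}) and (\ref{L0}), we find
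\begin{equation}\label{L1}
\|w\|_{1,N}\lesssim E_{1,N}\qquad\text{if }Pf_0,\,Pf\in\mathcal T .
\end{equation}
For general data, we treat $\Omega\partial_zw$ as a source in the transport equation (\ref{vort}). The commutator of $\partial_t+L_U$ with $\nabla^lD$, where $D$ is a corrected word as in the proof of Lemma \ref{energy}, is bounded by $\|\cdot\|_{l,|D|}$. The energy estimate and (\ref{ellN}) yield
\begin{equation}\label{L2}
\|w\|_{l+1,N}\lesssim E_{l+1,N}+\Omega\sup_t\|w\|_{l,N+1},\qquad l\ge0 .
\end{equation}

Now let $\chi$ be a smooth cutoff, equal to $1$ near $0$ and supported in $[0,1/2)$, and put $\chi_{\ell'}=\chi(\ell'(1-r))$. For $\ell\le\ell'\le\Omega$, the field $\chi_{\ell'}f$ has type $(A,\ell')$. Indeed, for every word $D$, the function $\nabla^iD\chi_{\ell'}$ is $O(\ell'^{\,i})$ and is supported in a set of measure $O(1/\ell')$. In the terms of the Leibniz formula where no $\nabla$ falls on $f$, we use the first bound of Lemma \ref{sup}. In the other terms we use the definition of type.

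Let $\ell_*$ be the largest power of $2$ not exceeding $\Omega$. Decompose
\[
f=(1-\chi_\ell)f+\sum_{\ell<\ell'\le\ell_*}(\chi_{\ell'/2}-\chi_{\ell'})f+\chi_{\ell_*}f,
\]
and similarly $f_0$. Every piece but the last vanishes near the wall, so its projection belongs to $\mathcal T$. By (\ref{L0}), (\ref{L1}) and (\ref{L2}), the corresponding solution has the same type as that piece. For the last piece, (\ref{L0}) and (\ref{L2}) suffice, because $\ell_*\asymp\Omega$.\epf

\section{The full Euler equations: regularity on long time intervals}

\begin{prop}\label{exp}
In the setting of Theorem \ref{shadow}, there are fields $W_i\in\mathcal X(\eps^{1+(i-1)/5})$, $i\ge1$, with the following property. For every $l\ge3$ there is $M$ such that, for small $\eps$, the solution is smooth on $[0,T]$ and
\[
u=U+W_1+\dots+W_M+\rho,\qquad \|\rho\|_{H^l}\le\eps^2 .
\]
If $U=0$, then $W_1=\eps\,e^{\Omega tK}V$.
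\end{prop}

\pf \emph{Step 1: the first corrector.} For $j',j''\in\Lambda\cup\{0\}$, write $j'+j''=(m,k,\sigma)$ and put
\[
F_{j'j''}=(I-\Pi_{j'+j''})Q(a_{j'},a_{j''}).
\]
Since $\Lambda$ is closed, (\ref{res}) gives
\[
\partial_tU+Q(U,U)-\Omega KU=F:=\sum_{j',j''}F_{j'j''}\,e^{i\sigma\Omega t}.
\]
We solve $(i\sigma-K)G_{j'j''}=-F_{j'j''}$ in the sector $(m,k)$. There are three cases.
\begin{itemize}
\item If $\sigma\ne0$, the Fredholm alternative applies. The solution is smooth, because $\|KG\|_{H^{l+1}}\lesssim(1+|k|)\|G\|_{H^l}$ in this sector.
\item If $\sigma=0$ and $k=0$, then $F_{j'j''}=0$ by (\ref{green}).
\item If $\sigma=0$ and $k\ne0$, then $2\curl F_{j'j''}=[a_{j'},\curl a_{j''}]+[a_{j''},\curl a_{j'}]$ belongs to $\mathbf H$. By (\ref{KC}), we can take $G_{j'j''}=(ik)^{-1}\curl F_{j'j''}$.
\end{itemize}
The two fields
\[
U_1=\sum G_{j'j''}\,e^{i\sigma\Omega t},\qquad U_1'=\sum\dot G_{j'j''}\,e^{i\sigma\Omega t}
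\]
are uniformly smooth. In case (A1) the sums are finite. In case (A2), Lemma \ref{dio} bounds the solution operators in each $H^l$ by a power of $N_{j'}N_{j''}$ (with $N_0=1$), apart from finitely many pairs. Part (a) is used when one label is $0$, and part (b) otherwise. The $a_j$ and $\dot a_j$ decay rapidly, so the sums converge.

Define $W_1$ by $\mathcal LW_1=-F$ and $W_1(0)=\eps V$. Then
\[
\mathcal L(W_1-\eps U_1)=-\eps\big(U_1'+2Q(U,U_1)\big).
\]
The right side, the initial value $\eps(V-U_1(0))$ and the field $\eps U_1$ all have type $(\eps,1)$. By Proposition \ref{lin}, $W_1\in\mathcal X(\eps)$.

\medskip
\emph{Step 2: higher correctors.} For $i\ge2$, let
\[
\mathcal LW_i=-\sum_{i'+i''=i}Q(W_{i'},W_{i''}),\qquad W_i(0)=0 .
\]
By induction and Lemma \ref{prod}, the right side is a sum of $O(\log^2\Omega)$ terms, each of some type $(A,\ell)$ with
\[
A=\Omega^{3/4}\eps^{2+(i-2)/5}=\eps^{1/20}\,\eps^{1+(i-1)/5}.
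\]
Proposition \ref{lin} gives $W_i\in\mathcal X(\eps^{1+(i-1)/5})$. We sum over $\ell$, using interpolation and Lemma \ref{sup}. For $s>1/2$ and every word $D$, this gives
\begin{equation}\label{Wi}
\begin{gathered}
\|W_i\|_{H^s}\lesssim\eps^{(i-1)/5}\,\Omega^{s-3/2},\qquad \|DW_i\|_{W^{1,\infty}}\lesssim\eps^{(i-1)/5},\\
\|W_i\|_{C^1(\Gamma)}\lesssim\eps\log\Omega ,
\end{gathered}
\end{equation}
where the last norm involves only $\partial_\theta$ and $\partial_z$.

The field $u^a=U+W_1+\dots+W_M$ solves (\ref{E}) up to the error
\[
\mathcal R=\sum_{i',i''\le M<i'+i''}Q(W_{i'},W_{i''}),\qquad \|\mathcal R\|_{H^l}\lesssim\eps^{M/5-l}.
\]
Also $\|u^a\|_{C^{l+1}}\lesssim\Omega^{l}$, with an exponent independent of $M$.

\medskip
\emph{Step 3: the remainder.} The field $\rho=u-u^a$ vanishes at $t=0$. With $\varpi=\curl\rho$, it satisfies
\begin{align}
\partial_t\rho+L_{u^a}\rho+2P(\rho\cdot\nabla u^a)+Q(\rho,\rho)&=\Omega K\rho-\mathcal R,\label{rho}\\
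\partial_t\varpi+[u^a+\rho,\varpi]+[\rho,\curl u^a]&=\Omega\partial_z\rho-\curl\mathcal R.\label{varpi}
\end{align}
Since $\nabla u^a$ is bounded, the $L^2$ estimate gives $\|\rho\|\lesssim\eps^{M/5-l}$.

For higher derivatives we use products $\mathcal Z$ of the operators $L_{X_i}$ and $L_{Z_i}$, now without the factor $\delta$. Put
\[
\mathcal N^2=\sum_{|\mathcal Z|\le l}\|\mathcal Z\rho\|^2+\sum_{q=1}^l\ \sum_{|\mathcal Z|\le l-q}\eps^{2q}\|\mathcal Z\varpi\|_{H^{q-1}}^2 .
\]
As in (\ref{ellN}), $\mathcal N$ is equivalent to $\sum_{q+|\mathcal Z|\le l}\eps^q\|\mathcal Z\rho\|_{H^q}$. In particular, $\eps^l\|\rho\|_{H^l}\lesssim\mathcal N$.

Apply $\mathcal Z$ to (\ref{rho}), apply $\eps^q\partial^\gamma\mathcal Z$ with $|\gamma|\le q-1$ to (\ref{varpi}), and form the energy identities. Below, $b$ denotes exponents which depend only on $l$. The terms quadratic in $\rho$ contribute $O(\|\rho\|_{H^l}^2)$ to $\dot{\mathcal N}$, by the usual commutator estimate. The linear terms with at most $l-1$ derivatives on $\rho$ contribute $O(\Omega^b\|\rho\|_{H^{l-1}})$. By Lemma \ref{comm}, these include $\Omega[\mathcal Z,K]\rho$ and the commutators with $P$. Apart from the skew-adjoint terms, three kinds of linear terms carry $l$ derivatives of $\rho$.
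\begin{itemize}
\item Terms with coefficient $\nabla u^a$ and the same numbers of ordinary and conormal derivatives as a term of $\mathcal N$. They are $O(\mathcal N)$.
\item Terms in which one field $Y\in\{X_i,Z_i\}$ is replaced by $[Y,u^a]$. By (\ref{Wi}), this element of $\mathbf H$ is bounded together with its derivatives in $\theta$ and $z$. By (\ref{hardy}), it is a combination of the $X_i$ and $Z_i$ with bounded coefficients. These terms are therefore $O(\mathcal N)$, up to terms with fewer derivatives.
\item The term $\eps^q\,\Omega\,\partial^\gamma\mathcal Z\partial_z\rho$, of norm at most $\eps^{q-1}\|\mathcal Z\partial_z\rho\|_{H^{q-1}}\lesssim\mathcal N$.
\end{itemize}
By interpolation, $\Omega^b\|\rho\|_{H^{l-1}}\lesssim\eps^l\|\rho\|_{H^l}+\Omega^{b'}\|\rho\|$. After increasing $b$, we obtain
\[
\dot{\mathcal N}\lesssim\mathcal N+\Omega^b\big(\mathcal N^2+\eps^{M/5}\big),\qquad \mathcal N(0)=0 .
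\]
Choose $M/5>2b+l+2$. A continuity argument gives $\mathcal N\lesssim\eps^{M/5-b}$, hence $\|\rho\|_{H^l}\le\eps^2$, as long as the solution exists in $[0,T]$. The solution therefore exists on all of $[0,T]$.\epf

\noindent\textit{Proof of Theorem \ref{shadow}.} Combine Proposition \ref{exp} with (\ref{Wi}).\epf

\section{Bursting dynamics at the wall and on the axis}

We shall twice use the following consequence of interpolation. Suppose that $\|w\|_{H^s}\lesssim\kappa\,\ell^s$ for all $s>1/2$, and that $\|w\|_{H^1}\gtrsim\kappa\,\ell$. Then
\begin{equation}\label{interp}
\|w\|_{H^s}\asymp\kappa\,\ell^s\qquad\text{for all }s>1/2 .
\end{equation}
Indeed, $H^1$ lies between $H^s$ and some $H^{s'}$ with $s'>1/2$.

\subsection{The enstrophy law}

\begin{prop}\label{law}
For smooth $V\in\mathbf H$, $\ s^{-1}\|\curl e^{sK}V\|^2\to2\,\mathcal G(V)$ as $s\to\infty$.
\end{prop}

\pf By (\ref{KC}),
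\begin{equation}\label{duh}
\curl e^{sK}V=\curl V+\partial_z\int_0^se^{s'K}V\,ds',
\end{equation}
and the group conserves the enstrophy on $\mathcal T$. For $s\ge1$, split $V=P((1-\chi_s)V)+P(\chi_sV)$, with $\chi_s$ as in Section 3. The first part lies in $\mathcal T$, and we apply (\ref{duh}) to the second. This gives $\|\curl e^{sK}V\|^2\lesssim s\|V\|_{H^2}^2$. The sectors are orthogonal, so by dominated convergence we may assume that $V$ lies in one sector $(m,k)$, with $k\ne0$.

Let $\nu$ be the spectral measure of $V$ for $-iK$. We find its density at $0$ from the resolvent. For small $\eta>0$, put
\[
W=\eta(\eta-K)^{-1}V,\qquad\text{so that}\quad \|W\|^2=\int\frac{\eta^2\,d\nu(\sigma)}{\eta^2+\sigma^2}.
\]
Since $\eta(W-V)=KW$, we have
\begin{equation}\label{resolv}
W-V\in\mathcal T,\qquad \eta\curl W-ikW=\eta\curl V .
\end{equation}
We compare $W$ with the layer
\[
W^0=c_0\,\big(e_\theta-i\operatorname{sgn}(k)\,e\big)\,\chi(1-r)\,e^{-|k|(1-r)/\eta}\,e^{i(m\theta+kz)} .
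\]
On the wall, $\curl W^0\cdot n=c_0(m\operatorname{sgn}k-ik)e^{i(m\theta+kz)}$, and we choose $c_0$ so that this equals $\curl V\cdot n$. Because $e_r\times W^0=i\operatorname{sgn}(k)W^0$,
\[
\|\eta\curl W^0-ikW^0\|=O(\eta^{3/2}).
\]
The field $W^0$ is tangent to $\Gamma$, and $|\nabla\cdot W^0|\lesssim e^{-|k|(1-r)/\eta}$. The trace inequality on the cylinders $r=\text{const}\ge1/2$ gives $|\langle W^0,\nabla q\rangle|\lesssim\eta\|q\|_{H^1}$. Hence $\|(I-P)W^0\|=O(\eta)$.

By (\ref{resolv}), the difference $\Psi=W-PW^0$ belongs to $\mathcal T$ and satisfies $\|\eta\curl\Psi-ik\Psi\|=O(\eta)$. The number $\langle\curl\Psi,\Psi\rangle$ is real, because $ik\Psi=K\curl\Psi$ and $K$ is skew-adjoint. Pairing with $\Psi$ and taking imaginary parts, we get $\|\Psi\|=O(\eta)$. Therefore
\[
\|W\|^2=\|W^0\|^2+O(\eta^{3/2})=\gamma\,\eta+o(\eta),\qquad \gamma=\frac{|\hat g(m,k)|^2}{|k|(m^2+k^2)} .
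\]
In other words, $\eta\int(\eta^2+\sigma^2)^{-1}d\nu\to\gamma$. By the Tauberian theorem for the Stieltjes transform of a positive measure \cite[Section 1.7]{B-G-T}, this implies $\nu([-\eta,\eta])/(2\eta)\to\gamma/\pi$. Rescaling $\sigma$ by $s$, we deduce
\[
\frac1s\,\Big\|\int_0^se^{s'K}V\,ds'\Big\|^2=\int\frac{4\sin^2(s\sigma/2)}{s\sigma^2}\,d\nu(\sigma)\longrightarrow\frac\gamma\pi\int_{\mathbf R}\frac{4\sin^2(y/2)}{y^2}\,dy=2\gamma .
\]
Multiplying by $k^2$ and using (\ref{duh}) completes the proof.\epf

\noindent\textit{Proof of Theorem \ref{burst}.} Put $\Omega'=\Omega^{1/2}$ and $u(t)=\Omega'\,u'(\Omega't)$. Then $u'$ solves (\ref{E}) with rotation $\Omega'$ and initial value $V/\Omega'$. Apply Proposition \ref{exp} with $U=0$. It shows that $u$ is smooth on $[0,T\Omega^{-1/2}]$. With $w=e^{\Omega tK}V$, the bounds (\ref{Wi}) become
\[
\begin{gathered}
\|u\|_{H^s}\lesssim\Omega'^{\,s-1/2},\qquad \|\nabla u\|_{L^\infty}\lesssim\Omega',\\
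\|u-w\|_{H^1}\lesssim\Omega'^{\,3/10},\qquad \|\nabla(u-w)\|_{L^\infty}\lesssim\Omega'^{\,4/5}.
\end{gathered}
\]
At $t=\tau\Omega^{-1/2}$ we have $\Omega t=\tau\Omega'$. The enstrophy law now follows from Proposition \ref{law}, and the size of the $H^s$ norms from (\ref{interp}).

Finally, (\ref{traces}) gives $\curl^2w\cdot n=\curl^2V\cdot n+\Omega t\,\partial_zg$. The left side is the surface curl of the tangential part of $\curl w$. Integrating against $\partial_zg$ on $\Gamma$, we find $\|\curl w\|_{L^\infty(\Gamma)}\ge c\,\Omega t-C$, with $c>0$ when $\mathcal G(V)>0$.\epf

\subsection{The wall layer of a standing wave}

\noindent\textit{Proof of Theorem \ref{sharp}.} The vorticity $\omega=\curl u$ is tangent to $\Gamma$ at $t=0$, and it remains so. The equation
\[
\partial_t\omega+[u,\omega]=\Omega\partial_zu
\]
can thus be restricted to $\Gamma$, where the bracket is that of the flat coordinates $(\theta,z)$. Let $\varpi=\omega-\curl U$. Since $\partial_t\curl U=\Omega\partial_zU$,
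\begin{equation}\label{wall}
\partial_t\varpi=\Omega\partial_z(u-U)-[u,\omega]\qquad\text{on }\Gamma .
\end{equation}
The condition $\varpi\cdot n=0$ says that $\partial_z(u-U)_\theta=\partial_\theta(u-U)_z$, and this has zero mean in $\theta$. So the large term disappears from the derivative of the integral $I(t)$ in (\ref{drift}):
\[
\dot I=-\mathcal B(u,\omega),\qquad \mathcal B(a,b)=\int_\Gamma[a,b]_\theta\,\sin2kz\;dS,\qquad I(0)=0 .
\]
An integration by parts gives $|\mathcal B(a,b)|\lesssim\|a\|_{C^1(\Gamma)}\|b\|_{L^\infty(\Gamma)}$. By Proposition \ref{exp} and (\ref{Wi}), $\omega$ is bounded and $\|u-U\|_{C^1(\Gamma)}\lesssim\eps\log\Omega$. Hence
\[
\mathcal B(u,\omega)=\mathcal B(U,\curl U)+\mathcal B(U,\varpi)+O(\eps\log\Omega).
\]
The second term has the form $\operatorname{Re}\big(e^{i\sigma\Omega t}\int_\Gamma\varpi\cdot G\,dS\big)$, with $G$ smooth and fixed. By (\ref{wall}), the integral $\int_\Gamma\varpi\cdot G\,dS$ has time derivative $O(\log\Omega)$. After an integration by parts in time, the second term contributes $O(\eps\log\Omega)$ to $I$.

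It remains to compute the first term. The two waves in (\ref{standing}) have curl eigenvalues $\lambda$ and $-\lambda$, so $[U,\curl U]=-2\lambda[U_+,U_-]$ on $\Gamma$. With $\vartheta_\pm=m\theta\pm kz+\sigma\Omega t$,
\[
\begin{aligned}
[U_+,U_-]_\theta&=m(m^2-k^2)(\sin\vartheta_+\cos\vartheta_--\sin\vartheta_-\cos\vartheta_+)\\
&=m(m^2-k^2)\sin2kz .
\end{aligned}
\]
Since $\int_\Gamma\sin^22kz\,dS=\pi h$, this proves (\ref{drift}).

By the trace inequality and Theorem \ref{shadow},
\[
1\lesssim I(t)^2\lesssim\|u-U\|_{H^1}\|u-U\|_{H^2}\lesssim\Omega^{1/2}\|u-U\|_{H^1}.
\]
The last claim follows from (\ref{interp}).\epf

\begin{rem}\rm
The standing wave has an azimuthal Stokes drift of size $1/\Omega$ which depends on $z$. This drift tilts the ambient vorticity $\Omega e$ at a rate of order one. In the interior, an Eulerian mean flow, contained in $\eps U_1$, cancels the drift. On the wall, Kelvin's circulation theorem forbids such a flow, and the result is (\ref{drift}).
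\end{rem}

\subsection{Focusing on the axis}

\noindent\textit{Proof of Theorem \ref{axis}.} In the time variable $s=\Omega t$, the nonlinear term of (\ref{E}) carries a factor $\eps$. For fixed $S$, the local theory thus gives $u(S/\Omega)\to e^{SK}V$ in $C^\infty$. On $\mathcal T$ the group commutes with $\curl$. So the second claim reduces to the first, applied to $\curl V$, and it suffices to show that $\|e^{sK}V\|_{L^\infty}$ is unbounded for $s\ge0$.

Suppose that it is at most $M$. The same bound then holds for the component in any sector. By hypothesis, there is $k\ne0$ with $c_k=\int_\Gamma V_\theta\,e^{-ikz}\,dS\ne0$. The waves in the sector $(0,k)$ have distinct frequencies. Bessel's inequality for almost periodic functions gives $\sum_j\|\Pi_jV\|_{L^2(B)}^2\le M^2|B|$ for every ball $B$, the sum being over this sector. Letting $B$ shrink to a point $x_0$ of the axis, we obtain
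\begin{equation}\label{bessel}
\sum_j|\Pi_jV(x_0)|^2\le M^2 .
\end{equation}
By (\ref{kelvin}), these waves can be normalized as
\[
\Phi=\Big(-\frac{ik}\beta J_1(\beta r),\ \frac\lambda\beta J_1(\beta r),\ J_0(\beta r)\Big)e^{ikz},\qquad J_1(\beta)=0,\quad \lambda^2=\beta^2+k^2 .
\]
Then $|\Phi(x_0)|=1$, and $\|\Phi\|\asymp|J_0(\beta)|\asymp\beta^{-1/2}$ for large $\beta$. Green's formula gives
\[
\lambda\langle V,\Phi\rangle=\langle\curl V,\Phi\rangle-c_kJ_0(\beta),
\]
and $\langle\curl V,\Phi\rangle=o(\|\Phi\|)$ by orthogonality. Hence $|\Pi_jV(x_0)|=|\langle V,\Phi\rangle|/\|\Phi\|^2\asymp\beta^{-1/2}$. The sum of $1/\beta$ over the positive zeros of $J_1$ diverges, which contradicts (\ref{bessel}).\epf

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{\small APPENDIX}

We prove Lemma \ref{dio}. In the quantitative statements, $\alpha$ ranges over a fixed compact interval of $(0,\infty)$.

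\medskip
\emph{Branches and gaps.} Put $y=\beta J_m'(\beta)/J_m(\beta)$, so that (\ref{disp}) reads $y+m/\sigma=0$. Bessel's equation gives
\begin{equation}\label{ric}
\beta\,\frac{dy}{d\beta}=m^2-\beta^2-y^2,
\end{equation}
and at a root the right side equals $-(1-\sigma^2)(m^2+k^2)/\sigma^2$.

If $m\ne0$, then $0\le y\le|m|$ up to the first positive zero of $J_m'$, whereas $|y|>|m|$ at a root. If $m=0$, then $\beta$ is a zero of $J_1$. In both cases $\beta\ge\max(1,|m|)$. Thus $|m|$, $|k|$, $|\sigma|^{-1}$ and $(1-\sigma^2)^{-1}=\lambda^2/\beta^2$ are bounded by constants times powers of $N_j$.

Put $\mu=m/(m^2+k^2)$. For $\alpha$ bounded below, $|\mu|\le\mu_0<1$. At a root, with $k$ fixed,
\[
\frac{\partial}{\partial\sigma}\Big(y+\frac m\sigma\Big)=\frac{(m^2+k^2)(1-\mu\sigma)}{\sigma^3},
\]
which is bounded away from zero. By (\ref{ric}), the second derivative is polynomially bounded in $N_j$ on an interval of length $cN_j^{-C}$ around the root. This proves (a). It also shows that the number of labels with $N_j\le N$ grows polynomially.

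By the implicit function theorem, each root depends analytically on $\alpha$ when $m$ and $k/\alpha$ are fixed. Let a prime denote $d/d\log\alpha$, and put $\kappa=k^2/(m^2+k^2)$. Differentiating (\ref{disp}) and using (\ref{ric}), we find
\begin{equation}\label{ode}
\sigma'=\frac{\sigma(1-\sigma^2)}{1-\mu\sigma},\qquad \mu'=-2\kappa\mu,\qquad \kappa'=2\kappa(1-\kappa).
\end{equation}
Every branch therefore extends to all $\alpha>0$, and $|\sigma|\to1$ as $|k|\to\infty$. This proves the last assertion of the lemma. Moreover, a sum $f=\sigma_1+\sigma_2+\sigma_3$ of three branches tends to an odd integer, so its zeros are isolated. There are countably many branches, and hence only countably many resonant heights.

\medskip
\emph{Triads.} Three copies of (\ref{ode}) define a rational vector field on the forward invariant box $|\sigma_i|\le1$, $|\mu_i|\le\mu_0$, $0\le\kappa_i\le1$. The derivatives of $f$ lie in the Noetherian ring of polynomials in these variables and in the $(1-\mu_i\sigma_i)^{-1}$. So there is $J\ge1$ such that they all belong to the ideal generated by $f,\dots,f^{(J)}$. If these $J+1$ functions vanish at a point, then $f$ vanishes on its whole forward trajectory. This forces $\sigma_1\sigma_2\sigma_3=0$, since otherwise $f$ would tend to an odd integer.

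The \L ojasiewicz inequality \cite[Corollary 2.6.7]{B-C-R} states that if $\varphi$ and $\psi$ are continuous semialgebraic functions on a compact semialgebraic set, and $\psi$ vanishes wherever $\varphi$ does, then $|\varphi|\ge c|\psi|^C$. With $N=N_{j_1}N_{j_2}N_{j_3}$, it gives
\[
\max_{i\le J}|f^{(i)}|\ge c\,|\sigma_1\sigma_2\sigma_3|^C\ge cN^{-C}.
\]
By (\ref{ode}), $N$ changes by at most a bounded factor as $\alpha$ ranges over our interval. The derivatives of $f$ up to order $J+1$ are bounded. We can thus divide the interval into $O(N^C)$ pieces, on each of which one $|f^{(i)}|$, $i\le J$, is at least $cN^{-C}/2$. If $|f^{(i)}|\ge d$ on an interval, with $i\ge1$, then $|f|<\eta$ on a subset of measure $O((\eta/d)^{1/i})$. We conclude that
\begin{equation}\label{meas}
|\{\alpha:\ |f|<\eta\}|\lesssim N^{C'}\eta^{c'}
\end{equation}
for some fixed $C',c'>0$.

\medskip
\emph{Pairs.} Let now $f=\sigma_1+\sigma_2$, with $(m_1,m_2)\ne(0,0)$, and $N=N_{j_1}N_{j_2}$. The pair $(-\sigma_2,-\mu_2)$ also solves (\ref{ode}). The $\mu$-derivative of the right side of the first equation is $\sigma^2(1-\sigma^2)/(1-\mu\sigma)^2$. Hence
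\[
|f|+|f'|\gtrsim\sigma_1^2(1-\sigma_1^2)\,|\mu_1+\mu_2|\gtrsim N^{-C}\,|A+B\alpha^2|,
\]
where $A=m_1m_2(m_1+m_2)$ and $B=(m_1k_2^2+m_2k_1^2)/\alpha^2$ are integers.

If $(A,B)\ne(0,0)$, then $|A+B\alpha^2|\ge\eta^{1/4}$ outside an interval of length $O(\eta^{1/4})$. The argument used for triads then gives (\ref{meas}) again. If $A=B=0$, then $m_2=-m_1$ and $|k_2|=|k_1|$. In that case $\sigma_1$ and $-\sigma_2$ solve the same equation (\ref{disp}), so either $f=0$, or $|f|\gtrsim N^{-C}$ by (a).

\medskip
\emph{Conclusion.} Apply the Borel--Cantelli lemma to (\ref{meas}). For almost every $\alpha$, we obtain $|f|\ge cN^{-\tau}$ for all triads, and for all the above pairs with $f\ne0$. In the situation of (b), the bound for pairs gives $|\sigma|\ge c(N_{j'}N_{j''})^{-\tau}$. A wave $j$ in the sector $(m,k)$ with $|\sigma_j|\ge|\sigma|/2$ has $|\lambda_j|\le2|k|/|\sigma|$, so $N_j$ is polynomially bounded in $N_{j'}N_{j''}$. The bound for the triad $(j',j'',-j)$ then proves (b), with a larger $\tau$.\ $\blacksquare$

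\end{document}
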